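\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\res}{\!\downarrow}
\newcommand{\ph}[2]{\varphi^{(#1)}_{#2}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Multistep homology by a change of variables]
{The multistep homology of the simplex by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Wildon's three theorems on the multistep boundary maps
between permutation modules for the symmetric group in characteristic two.
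A linear change of variables gives a basis for the two-step homology, and the
module structure can be read off from two of its elements. From representation
theory we need only the definition of the simple modules as the unique simple
quotients of Specht modules.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $\F$ be a field of characteristic two and let $n \in \N$. For $k \in \Z$,
write $\F\Omega_k$ for the permutation module of the symmetric group $S_n$ whose
basis is the set $\Omega_k$ of $k$-subsets of $\{1,\ldots,n\}$. Permutations and
maps act on the right. For $t \in \N$, the \emph{multistep boundary map}
$\ph{t}{k} : \F\Omega_k \rightarrow \F\Omega_{k-t}$ sends a set to the sum of its
subsets of size $k-t$. Since $\binom{2t}{t}$ is even, the maps in
\begin{equation}\label{eq:seq}
\F\Omega_{k+t} \xrightarrow{\ \ph{t}{k+t}\ } \F\Omega_k
\xrightarrow{\ \ph{t}{k}\ } \F\Omega_{k-t}
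\end{equation}
have zero composite. The purpose of this paper is to simplify the proofs of the
main results of Wildon \cite{Wildon} on these sequences.

The first result identifies the homology for $t=2$. Put $\epsilon_k = \ph{2}{k}$
and $H_k = \ker \epsilon_k / \im \epsilon_{k+2}$. Let $g_j$ be the transposition
$(2j-1,2j)$ and let $G_\ell = \langle g_1, \ldots, g_\ell \rangle$. Set
$v_0 = \varnothing$ and, for $m \ge 1$,
\[ v_m = \{2,4,\ldots,2m\} \sum_{\sigma \in G_{m-1}} \sigma. \]
The definition of the simple modules $D^{(n-d,d)}$ is recalled in \S\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{Wildon}}]\label{thm:two}
Let $m = \lfloor n/2 \rfloor$. Then $H_k = 0$ unless $k = m$ or $k = n-m$, and
$v_m + \im \epsilon_{m+2}$ generates $H_m$.
\begin{enumerate}
\item[(i)] If $n = 2m+1$ then $H_m \cong H_{m+1} \cong D^{(m+1,m)}$.
\item[(ii)] If $n = 2m$ then $H_m$ is a non-split extension $E^{(m+1,m-1)}$ of
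$D^{(m+1,m-1)}$ by itself.
\end{enumerate}
Furthermore, for all $m \ge 1$,
\[ D^{(m+1,m)}\res_{S_{2m}} \cong E^{(m+1,m-1)}, \qquad
   D^{(m+1,m-1)}\res_{S_{2m-1}} \cong D^{(m,m-1)}. \]
\end{theorem}

Our proof uses no induction and no machine calculation. We regard $\epsilon_k$ as
multiplication by the second elementary symmetric polynomial and write this
polynomial as $y_1z_1 + \cdots + y_mz_m$ for independent linear forms $y_j$, $z_j$.
In these variables the middle homology is visibly the regular $\F G_m$-module, with
generator $z_1 \cdots z_m$ and socle spanned by $y_1 \cdots y_m$. For odd $n$ these
two products are polytabloids of the same shape, and this forces the module to be simple.

The same language gives brief proofs of the other two theorems. In both,
$2^\tau$ is the greatest two-power dividing $t$.

\begin{theorem}[{\cite[Theorem 1.2]{Wildon}}]\label{thm:gen}
Let $0 \le k \le n$. Then \eqref{eq:seq} is exact precisely in the following cases:
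\begin{enumerate}
\item[(i)] $t=1$;
\item[(ii)] $|n-2k| \ge t$ and $\min(k,n-k) < 2^\tau$;
\item[(iii)] $|n-2k| \ge t$ and $t = 2^\tau$.
\end{enumerate}
\end{theorem}

For $0 \le a < t$ with $a \le n$, the sequences \eqref{eq:seq} fit together into a chain complex
\begin{equation}\label{eq:complex}
\cdots \longrightarrow \F\Omega_{a+2t} \longrightarrow \F\Omega_{a+t}
\longrightarrow \F\Omega_a \longrightarrow 0.
\end{equation}
It is \emph{split exact} if it is exact and the kernel of each map is a direct
summand, as an $\F S_n$-module, of its domain.

\begin{theorem}[{\cite[Theorem 1.3]{Wildon}}]\label{thm:split}
The complex \eqref{eq:complex} is split exact if either
\begin{enumerate}
\item[(a)] $n = 2a+t$ and $a < 2^\tau$, or
\item[(b)] $t = 2^\tau$ and $n \equiv 2a+t$ \emph{mod} $2t$.
\end{enumerate}
Conversely, if $t > 1$ and \eqref{eq:complex} is exact, then \emph{(a)} or \emph{(b)} holds.
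\end{theorem}

The hypothesis $t>1$ is not written in \cite[Theorem 1.3]{Wildon}, but it is
needed: for $t=1$ the complex is exact for all $n$, by Theorem~\ref{thm:gen}(i).

\begin{example}
Let $n=5$ and work modulo the squares of the variables. Then
\[ \sum_{i<j} x_ix_j = (x_1+x_2)(x_2+x_3+x_4+x_5) + (x_3+x_4)(x_4+x_5) = y_1z_1+y_2z_2. \]
The homology in polynomial degree $2$ has a basis represented by
\begin{align*}
z_1z_2 &= (x_2+x_3)(x_4+x_5), & y_1z_2 &= (x_1+x_2)(x_4+x_5),\\
z_1y_2 &= (x_2+x_5)(x_3+x_4), & y_1y_2 &= (x_1+x_2)(x_3+x_4).
\end{align*}
The operator $1+g_j$ kills a product containing $y_j$, and otherwise changes $z_j$
to $y_j$. So from any non-zero class we can reach $y_1y_2$. The cycle $(1,2,3,4,5)$
takes this to $z_1z_2$, from which we can reach the whole basis. Thus the homology
is simple; it is $D^{(3,2)}$.
\end{example}

\subsubsection*{Outline}
Earlier work is discussed in \S\ref{sec:background}, and \S\ref{sec:prelim} translates
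the problem into polynomials. Theorem~\ref{thm:two} is proved in \S\ref{sec:two}.
Theorems~\ref{thm:gen} and~\ref{thm:split} are proved in \S\ref{sec:gen} and
\S\ref{sec:split}, independently of \S\ref{sec:two}.

\section{Background}\label{sec:background}

No result mentioned in this section is assumed later.

\subsection*{The original proofs}
In \cite[\S 4]{Wildon} the generator $v_m$ is obtained by an induction with six base
cases checked in {\sc Magma}. A second induction, using composition multiplicities
and Nakayama's Conjecture, identifies the modules. Both inductions are replaced here
by Lemmas~\ref{lemma:basis} and~\ref{lemma:regular}. Our endomorphism $\theta$ is
that of \cite[Corollary 4.10]{Wildon}, but we obtain it from a substitution, which
makes it clear that it acts on homology.

For Theorems~\ref{thm:gen} and~\ref{thm:split} we keep Wildon's plan of a chain
homotopy followed by induction on $n$, and his factorization of $\ph{t}{k}$ when $t$
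is not a two-power \cite[\S\S 5, 6]{Wildon}. The savings are that one generating
function deals with cases (ii) and (iii) together, and that explicit cycles take the
place of composition factors.

\subsection*{The symplectic complex}
The work closest to \S\ref{sec:two} is that of Gow \cite{Gow}. He showed that in
characteristic two, contraction with a symplectic form makes an exterior algebra into
a complex whose only homology is the spin module of the symplectic group.
Lemma~\ref{lemma:basis} is essentially the dual of his calculation, written in a
particular symplectic basis. The tensor product argument we use for it appears, for
divided powers, in Maliakas \cite[Theorem 2.2]{Maliakas}. Gow and Kleshchev \cite{GK}
studied the restriction of symplectic representations to symmetric groups. Our choice
of basis makes that theory unnecessary: see \eqref{eq:rotate}. To prove simplicity
by showing that every non-zero submodule contains the fixed line of a $p$-subgroup is
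a standard device for groups of Lie type in defining characteristic.

\subsection*{Other related work}
Bell, Jones and Siemons \cite{BJS} studied the $t$-step maps in characteristic $p$,
proving exactness away from the middle terms when $t$ is a power of $p$. The two-step
differential also arises in the calculation of Margolis homology in \cite{BBT}. The
restrictions in Theorem~\ref{thm:two} were known before \cite{Wildon}: see Sheth
\cite{Sheth} and Danz and K\"ulshammer \cite[Proposition 3.3]{DK}. Wildon attributes
the generator of $D^{(m+1,m)}$ to Benson \cite[Lemma 5.4]{Benson}.

\section{Preliminary results}\label{sec:prelim}

\subsubsection*{Sets as monomials}
Let
\[ A = A_n = \F[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2), \]
with $S_n$ permuting the variables. The degree $d$ part $A^d$ has as a basis the
monomials $x_I = \prod_{i \in I} x_i$ with $|I| = d$. Let $e_t = \sum_{|I|=t} x_I$.
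Observe that $e_t^2 = 0$ for $t \ge 1$.

We identify each subset of $\{1,\ldots,n\}$ with the monomial of its
\emph{complement}. Then $\F\Omega_k = A^{n-k}$ and, because $x_Ie_t$ is the sum of
the $x_J$ with $J \supseteq I$ and $|J| = |I|+t$, the map $\ph{t}{k}$ is
multiplication by $e_t$. For fixed $t$, let $\HH^d = \HH^d(A_n)$ be the homology of
\[ A^{d-t} \xrightarrow{\ e_t\ } A^d \xrightarrow{\ e_t\ } A^{d+t}. \]
This is the homology of \eqref{eq:seq} for $k = n-d$. We write $[f]$ for the class of a cycle~$f$.

Setting $x_n = 0$ defines an algebra homomorphism $\pi : A_n \rightarrow A_{n-1}$.
It commutes with $S_{n-1}$ and sends $e_t$ to $e_t$, so it induces
$\F S_{n-1}$-homomorphisms $\HH^d(A_n) \rightarrow \HH^d(A_{n-1})$.

\subsubsection*{Changing variables}
Every linear form in $A$ has square zero. Hence any substitution of linear forms for
the $x_i$ defines an algebra endomorphism of $A$, and an invertible substitution
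defines an automorphism. In particular, the square-free monomials in any basis of
$A^1$ form a basis of $A$.

\subsubsection*{Specht modules}
For $2d \le n$ put
\[ y_j = x_{2j-1} + x_{2j}, \qquad p_d = y_1 \cdots y_d. \]
If $x_I$ is read as the tabloid with second row $I$, then $A^d$ is the Young
permutation module $M^{(n-d,d)}$ and $p_d$ is a polytabloid. So $p_d$ generates the
Specht module $S^{(n-d,d)}$. The one fact we quote from representation theory is that
\emph{if $2d<n$ then $S^{(n-d,d)}$ has a unique maximal submodule}
\cite[Theorems 4.9 and 11.1]{James}. The quotient is, by definition, $D^{(n-d,d)}$.

\section{Two-step homology: proof of Theorem~\ref{thm:two}}\label{sec:two}

In this section $t=2$ and $m = \lfloor n/2 \rfloor$, so $H_k = \HH^{n-k}$.
For $1 \le j \le m$ define
\[ z_j = x_{2j} + x_{2j+1} + \cdots + x_n. \]
The product $y_jz_j$ is the sum of the monomials $x_ix_{i'}$ with $i<i'$ and
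$i \in \{2j-1,2j\}$. Therefore
\begin{equation}\label{eq:darboux}
e_2 = y_1z_1 + \cdots + y_mz_m.
\end{equation}
For $J \subseteq \{1,\ldots,m\}$ let
$w_J = \prod_{j \in J} y_j \prod_{j \notin J} z_j$. The two extreme cases are
$w = z_1 \cdots z_m$ and $p_m = y_1 \cdots y_m$.

\begin{lemma}\label{lemma:basis}
The $2^m$ classes $[w_J]$ form a basis of $\HH^m$. If $n$ is odd then the classes
$[w_Je_1]$ form a basis of $\HH^{m+1}$. All other $\HH^d$ are zero.
\end{lemma}

\begin{proof}
The first variables in $y_1,z_1,\ldots,y_m,z_m$ are $x_1,x_2,\ldots,x_{2m}$,
respectively, and if $n$ is odd then $e_1 = y_1 + \cdots + y_m + x_n$. So these forms,
together with $e_1$ if $n$ is odd, are a basis of $A^1$. Hence
\[ A = B_1 \otimes \cdots \otimes B_m \otimes C, \]
where $B_j = \langle 1,y_j,z_j,y_jz_j \rangle$, and $C$ is $\F$ for even $n$ and
$\langle 1,e_1 \rangle$ for odd $n$. By \eqref{eq:darboux} this is a tensor product of
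complexes, with differential multiplication by $y_jz_j$ on $B_j$ and zero on $C$. The
homology of $B_j$ has basis $[y_j]$, $[z_j]$. Now apply the K\"unneth formula.
\end{proof}

\begin{lemma}\label{lemma:regular}
The $\F G_m$-module $\HH^m$ is generated by $[w]$, and each of its non-zero submodules
contains $[p_m]$.
\end{lemma}

\begin{proof}
The transposition $g_j$ sends $z_j$ to $z_j+y_j$. It fixes the other $z_i$ and all
the $y_i$. Thus
\[ w_J(1+g_j) = \begin{cases} w_{J \cup \{j\}} & \text{if $j \notin J$,} \\
0 & \text{if $j \in J$,} \end{cases} \]
and so $[w]$ generates. Given a non-zero $h = \sum_J c_J[w_J]$, choose $K$ minimal
under inclusion with $c_K \neq 0$. Then $h \prod_{j \notin K}(1+g_j) = c_K[p_m]$.
\end{proof}

Suppose that $m \ge 1$. Under our identification,
\[ v_m = \begin{cases} p_{m-1}x_{2m-1} & \text{if $n = 2m$,} \\
p_{m-1}x_{2m-1}x_{2m+1} & \text{if $n = 2m+1$.} \end{cases} \]
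Since $z_jz_{j+1} = (z_j+z_{j+1})z_{j+1} = (x_{2j}+x_{2j+1})z_{j+1}$, we also have
\[ w = (x_2+x_3)(x_4+x_5) \cdots (x_{2m-2}+x_{2m-1})z_m. \]
Here $z_m$ is $x_{2m}$ or $x_{2m}+x_{2m+1}$. So, if $\rho$ is the cycle $(1,2,\ldots,n)$, then
\begin{equation}\label{eq:rotate}
w = \begin{cases} v_m\rho & \text{if $n = 2m$,} \\ p_m\rho & \text{if $n = 2m+1$.} \end{cases}
\end{equation}

\subsubsection*{The odd case}
Let $n = 2m+1$. For $n=1$ the differential is zero and the claims are immediate, so
take $m \ge 1$. By Lemma~\ref{lemma:regular} and \eqref{eq:rotate}, a non-zero
$\F S_n$-submodule of $\HH^m$ contains $[p_m]$, hence $[w]$, hence all of $\HH^m$. Thus
$\HH^m$ is simple. It is generated by $[p_m]$, so it is a quotient of $S^{(m+1,m)}$,
and therefore $\HH^m \cong D^{(m+1,m)}$. By Lemma~\ref{lemma:basis}, multiplication by
$e_1$ is an $\F S_n$-isomorphism $\HH^m \rightarrow \HH^{m+1}$. This proves (i).

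The element $v_m$ is a cycle: $p_{m-1}$ kills $y_jz_j$ for $j<m$, while
$x_{2m-1}x_{2m+1}y_mz_m$ has degree four in three variables and so vanishes. Its class
is non-zero, because $v_m(1+g_m) = p_mx_{2m+1} = p_me_1$. Hence $[v_m]$ generates the
simple module $\HH^{m+1} = H_m$.

Finally, $\pi$ sends each $w_J$ to the element of the same name in $A_{2m}$. By
Lemma~\ref{lemma:basis} it induces an isomorphism
$D^{(m+1,m)}\res_{S_{2m}} \cong \HH^m(A_{2m})$. This is the first of the two restrictions.

\subsubsection*{The even case}
Let $n = 2m$, so that $H_m = \HH^m$. By Lemma~\ref{lemma:regular} and
\eqref{eq:rotate}, $v_m$ is a cycle whose class generates $\HH^m$. By the same lemma,
the $\F S_n$-submodule $U$ generated by $[p_m]$ is the unique simple submodule of
$\HH^m$. Since $p_m = p_{m-1}e_1$, multiplication by $e_1$ induces a surjection
$S^{(m+1,m-1)} \rightarrow U$. Therefore $U \cong D^{(m+1,m-1)}$.

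In $A_{2m-1}$ we have $p_m\pi = p_{m-1}x_{2m-1} = p_{m-1}e_1$, which has non-zero class
by Lemma~\ref{lemma:basis}. So, by the odd case, $\pi$ induces a surjection
\begin{equation}\label{eq:onto}
U\res_{S_{2m-1}} \longrightarrow \HH^m(A_{2m-1}) \cong D^{(m,m-1)}.
\end{equation}
In particular $\dim U \ge 2^{m-1}$.

Let $\alpha$ be the substitution $x_i \mapsto x_i + e_1$. It commutes with $S_n$, fixes
each $y_j$, and satisfies
\[ e_2\alpha = e_2 + (n-1)e_1^2 + \tbinom{n}{2}e_1^2 = e_2. \]
Hence $1+\alpha$ induces an $\F S_n$-endomorphism $\theta$ of $\HH^m$, with
\[ [v_m]\theta = [p_{m-1}e_1] = [p_m], \qquad [p_m]\theta = 0. \]
Thus $\im\theta = U \subseteq \ker\theta$. Since $\dim \HH^m = 2^m$ and
$\dim U \ge 2^{m-1}$, it follows that $\dim U = 2^{m-1}$ and $\ker\theta = U$.
Therefore $\HH^m/U \cong U$. The extension does not split, because $U$ is the only
simple submodule. This proves (ii). By dimensions \eqref{eq:onto} is an isomorphism,
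which gives the second restriction and completes the proof of Theorem~\ref{thm:two}. \qed

\begin{remark}
The proof shows along the way that $\dim D^{(m+1,m)} = 2^m$, that
$\dim D^{(m+1,m-1)} = 2^{m-1}$, and that $D^{(m+1,m)}$ is free of rank one over $\F G_m$.
\end{remark}

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

If $t=1$ then a change of variables turns $e_1$ into $x_1$, and exactness is clear.
For any $t$, multiplication $A^d \times A^{n-d} \rightarrow A^n \cong \F$ is a perfect
pairing for which multiplication by $e_t$ is self-adjoint. Hence
$\dim \HH^d = \dim \HH^{n-d}$. It therefore remains to prove, for $t>1$ and
$0 \le 2d \le n$, that $\HH^d = 0$ if and only if
\begin{equation}\label{eq:cond}
2d+t \le n, \quad \text{and either } t = 2^\tau \text{ or } d < 2^\tau.
\end{equation}

\subsection{Necessity}
Since $x_i+x_j$ kills both $x_i+x_j$ and $x_ix_j$, when we multiply $e_t$ by $x_i+x_j$
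we may delete the variables $x_i$ and $x_j$ from $e_t$. In particular
$p_de_t = p_d\,e_t(x_{2d+1},\ldots,x_n)$, and so
\begin{equation}\label{eq:cycle}
p_de_t = 0 \iff n < 2d+t.
\end{equation}
For each way in which \eqref{eq:cond} can fail we give a cycle $f \in A^d$ and an
element $q$ with $e_tq = 0$ and $fq \neq 0$. Such an $f$ is not a boundary.

Suppose that $n < 2d+t$. Then $f = p_d$ is a cycle. If $d=0$ take $q = x_1 \cdots x_n$.
Otherwise take
\[ q = (x_2+x_3) \cdots (x_{2d-2}+x_{2d-1})\,x_{2d}x_{2d+1} \cdots x_n. \]
In $e_tq$ we may delete from $e_t$ every variable except $x_1$, so $e_tq = 0$ as $t>1$.
The $n$ linear factors of $fq$ have distinct first variables, so they are independent
and $fq \neq 0$.

Suppose instead that $2d+t \le n$ and that $b = 2^\tau$ satisfies $b<t$ and $b \le d$.
Since $\binom{t}{b}$ is odd, $e_be_{t-b} = \binom{t}{b}e_t = e_t$. As $e_b$ and
$e_{t-b}$ have square zero, both kill $e_t$. Take $f = p_{d-b}e_b$ and $q = e_{t-b}$.
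Then $fe_t = 0$ and $e_tq = 0$, while $fq = p_{d-b}e_t \neq 0$ by \eqref{eq:cycle}.

\subsection{Sufficiency}
Let $\mu$ denote multiplication by $e_t$, and let $\partial$ be the
$\F S_n$-homomorphism sending $x_I$ to the sum of the $x_J$ with $J \subseteq I$ and
$|J| = |I|-t$.

\begin{lemma}\label{lemma:homotopy}
Let $t \in \N$ and $0 \le d \le n$. Suppose that either
\begin{enumerate}
\item[(1)] $t = 2^\tau$ and $n-2d$ is an odd multiple of $t$, or
\item[(2)] $n-2d = t$ and $d < 2^\tau$.
\end{enumerate}
Then $\mu\partial + \partial\mu$ is the identity on $A^d$. In particular $\HH^d = 0$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be $d$-sets with $|I \setminus J| = r$. The coefficient of $x_J$ in
$x_I(\mu\partial + \partial\mu)$ counts the $(d+t)$-sets containing $I \cup J$ and the
$(d-t)$-sets contained in $I \cap J$. It is therefore
$\binom{n-d-r}{t-r} + \binom{d-r}{t-r}$, which is the coefficient of $\xi^t$ in
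$PQ \in \F_2[[\xi]]$, where
\[ P = \xi^r(1+\xi)^{d-r}, \qquad Q = 1 + (1+\xi)^{n-2d}. \]
In case (1), $(1+\xi)^{n-2d}$ is an odd power of $1+\xi^t$, so $Q \equiv \xi^t$ mod
$\xi^{t+1}$. In case (2), $Q$ is a polynomial in $\xi^{2^\tau}$ with leading term
$\xi^t$, and $\deg P = d < 2^\tau$. In both cases the required coefficient is the
constant term of $P$. This is $1$ if $I=J$ and $0$ otherwise. Finally, a cycle
$f \in A^d$ now satisfies $f = f\partial\mu$, so is a boundary.
\end{proof}

We deduce from \eqref{eq:cond} that $\HH^d(A_n) = 0$, by induction on $n$. If $d<0$
there is nothing to prove, and if $n = 2d+t$ then Lemma~\ref{lemma:homotopy} applies.
Let $n > 2d+t$. The short exact sequence of complexes
\[ 0 \longrightarrow A_{n-1} \xrightarrow{\ x_n\ } A_n \xrightarrow{\ \pi\ } A_{n-1}
\longrightarrow 0 \]
gives an exact sequence
$\HH^{d-1}(A_{n-1}) \rightarrow \HH^d(A_n) \rightarrow \HH^d(A_{n-1})$. Both outer terms
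satisfy \eqref{eq:cond}, so they vanish by induction. This proves
Theorem~\ref{thm:gen}. \qed

\section{Split exactness}\label{sec:split}

We now prove Theorem~\ref{thm:split}. If (a) holds then the only non-zero terms in
\eqref{eq:complex} are $\F\Omega_{n-a}$ and $\F\Omega_a$. By Theorem~\ref{thm:gen}(ii)
the map between them is an isomorphism, so the complex is split exact. If (b) holds then
Lemma~\ref{lemma:homotopy}(1) applies to every non-zero term, so the complex is exact.
Composing the identity in that lemma with $\mu$ gives $\mu\partial\mu = \mu$. Hence on
each term $\mu\partial$ is an idempotent $\F S_n$-endomorphism with kernel $\ker\mu$,
and so $\ker\mu$ is a direct summand.

Conversely, suppose that $t>1$ and that \eqref{eq:complex} is exact. By
Theorem~\ref{thm:gen}, $|n-2k| \ge t$ whenever $0 \le k \le n$ and $k \equiv a$ mod $t$.
Since $n-2a \ge -a > -t$, this gives $n-2a \ge t$. Let $k \ge a$ be greatest such that
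$k \equiv a$ mod $t$ and $n-2k \ge t$. Then $k+t \le n$ and $-t \le n-2(k+t) < t$.
Exactness in degree $k+t$ forces $n-2(k+t) = -t$, that is, $n = 2k+t$. If $t = 2^\tau$
this gives (b). If not, then Theorem~\ref{thm:gen} in degree $k$ gives $k < 2^\tau$, so
$k=a$ and (a) holds. \qed

\end{document}
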